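\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{fact}[dfn]{Fact}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\renewcommand{\subset}{\subseteq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\rest}{\upharpoonright}

\begin{document}

\title{On elementary embeddings into generic extensions\\ of determinacy models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a model $M$ of $\AD$ can be elementarily embedded into a set generic extension of itself, with critical point $\omega_1^M$. This gives the kind of embedding sought by Ikegami and Trang, except that ours is built outside the extension. We start from an inaccessible limit of Woodin cardinals with some Woodin cardinals above it, and use no fine structure and no iterability hypothesis. We also answer a second question of theirs: if $\Theta$ is singular, then no nontrivial poset on $\Theta$ preserves $\AD$.
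\end{abstract}

\section{Introduction}

Hamkins, Kirmayer and Perlmutter \cite{HKP} extended Kunen's inconsistency theorem to forcing extensions. They showed that if $G$ is set generic, then there is no nontrivial elementary $j\colon V\to V[G]$ such that $(V[G],\in,j)\models\ZFC$. The Axiom of Choice is needed here. As reported in \cite{IT}, Woodin constructed a nontrivial $j\colon V\to V[G]$ with $(V[G],\in,j)\models\ZF+\AD$. His embedding fixes every ordinal. Ikegami and Trang \cite{IT} asked whether such an embedding can move an ordinal, and they singled out the case where the critical point is $\omega_1$.

Even if $j$ is allowed to live outside $V[G]$, this case runs against the known results on forcing over models of determinacy. The poset would have to collapse $\omega_1$ and keep the entire theory of $V$, whereas most posets already destroy $\AD$.

\begin{thm}[Chan--Jackson \cite{CJ}, Ikegami--Trang \cite{IT}]\label{destroy}
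Assume $\ZF+\AD$. A poset $\mathbb{P}$ forces $\neg\AD$ in each of the following cases.
\begin{enumerate}
\item $\mathbb{P}$ is wellorderable and adds a real.
\item $\mathbb{P}$ is nontrivial and is a surjective image of $\R$.
\item $\mathbb{P}$ increases $\Theta$, and $\AD^++V=L(\wp(\R))$ holds.
\end{enumerate}
\end{thm}

The $\AD$-preserving posets constructed in \cite{IT} add no reals. In particular, they preserve $\omega_1$.

We will get determinacy from derived models, so we fix the notation. Let $\mu$ be a limit of Woodin cardinals and let $g\subset\Coll(\omega,<\mu)$ be generic. Put $\R^*_g=\bigcup_{\beta<\mu}\R^{V[g\rest\beta]}$. Let $\Hom^*_g$ consist of the sets $p[T]\cap\R^*_g$ such that, for some $\beta<\mu$, the tree $T$ belongs to $V[g\rest\beta]$ and is $<\mu$-absolutely complemented there.

\begin{thm}[Woodin, see \cite{St09}]\label{dmt}
If $\mu$ is a limit of Woodin cardinals, then $L(\R^*_g,\Hom^*_g)\models\AD^+$.
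\end{thm}

We can now state our main theorem.

\begin{thm}\label{main}
Assume $\ZFC$. Suppose that $\kappa<\lambda<\theta$, that $\kappa$ and $\lambda$ are limits of Woodin cardinals, and that $\kappa$ and $\theta$ are inaccessible. Then there are countable transitive models $M\subset N$ of $\ZF+\DC+\AD^+$ such that
\begin{enumerate}
\item $N=M[G]$ for some $G$ which is $M$-generic for a poset in $M$,
\item there is an elementary embedding $j\colon M\to N$ with critical point $\omega_1^M$, and
\item $\Theta^M$ is countable in $N$.
\end{enumerate}
\end{thm}

Thus a forcing can make $\Theta$ countable without changing the truth of any statement about ground model reals. In particular it can add reals and preserve $\AD$, which was the test question in \cite{IT}. Theorem \ref{main} does fall short of the original question in one respect. We do not get $(N,\in,j)\models\ZF$.

The proof rests on an idea from Gappo and Sargsyan's proof that $\Theta$ is regular in the derived model of a self-iterable universe \cite{GS}. They move the universe by an iteration, resurrect the old derived model by further genericity iterations, and then use the iteration map to transfer a statement about that one fixed model. We resurrect a single model $W$ on both sides of an elementary embedding at once. This shows that two different countable sets of reals $\sigma\subset\tau$ look alike in $W$, and $M$ and $N$ are the parts of $W$ which are hereditarily definable from them.

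To avoid self-iterability we use realizable iterations of countable hulls, as in \cite{St07} and \cite{LSW}. To make $N$ a forcing extension of $M$, we choose $\sigma$ so that it contains a perfect subset of $\tau$. This part adapts the use of a perfect set of Cohen reals by Veli\v{c}kovi\'c and Woodin \cite{VW}.

Ikegami and Trang also showed, assuming $\AD^++V=L(\wp(\R))$ and the regularity of $\Theta$, that some poset on $\Theta$ adds a subset of $\Theta$ and preserves $\AD$. They asked whether regularity is essential. In the last section we show, by a short independent argument, that it is.

\begin{thm}\label{singular}
Assume $\ZF+\AD+$``$\Theta$ is singular.'' If $G\notin V$ is generic for a poset on $\Theta$, then $\AD$ fails in $V[G]$.
\end{thm}

\section{Resurrection}

Throughout Sections 2 and 3, $\kappa,\lambda,\theta$ are as in Theorem \ref{main}. We may assume that $\lambda$ is the least limit of Woodin cardinals above $\kappa$, so that $\mathrm{cf}(\lambda)=\omega$. Fix a regular $\chi$ much larger than $\theta$. Reals are elements of $2^\omega$, and $x\oplus y$ is the Turing join.

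\begin{dfn}
Let $Q$ be a countable transitive model of $\ZFC$ and let $\mu$ be an uncountable strong limit cardinal of $Q$. A countable set of reals $\rho$ is \emph{symmetric over $Q$ at $\mu$} if
\begin{enumerate}
\item[(S1)] each $x\in\rho$ lies in a generic extension of $Q$ by a poset in $V_\mu^Q$,
\item[(S2)] $\rho$ is closed under joins, and $\R\cap Q[x]\subset\rho$ for all $x\in\rho$, and
\item[(S3)] each ordinal below $\mu$ is countable in $Q[x]$ for some $x\in\rho$.
\end{enumerate}
\end{dfn}

This notion depends only on $V_\mu^Q$. The first clause of the next fact is the usual criterion for being the reals of a symmetric collapse (see \cite[Section 3.1]{La04}). The second is immediate from the intermediate model theorem.

\begin{fact}\label{sym}
\begin{enumerate}
\item $\rho$ is symmetric over $Q$ at $\mu$ if and only if $\rho=\R^*_g$ for some $Q$-generic $g\subset\Coll(\omega,<\mu)$.
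\item Suppose that $\rho$ is symmetric over $Q$ at $\mu$, that $h$ is $Q$-generic for a poset in $V^Q_\mu$, and that $h\in Q[x]$ for some $x\in\rho$. Then $\rho$ is symmetric over $Q[h]$ at $\mu$.
\end{enumerate}
\end{fact}

\begin{dfn}
A countable transitive model $Q$ is \emph{realized} if there is an elementary $\pi\colon Q\to V_\theta$ with $\kappa$ and $\lambda$ in its range. We regard $\pi$ as given with $Q$, and write $\kappa^Q,\lambda^Q$ for the preimages. A realized model $Q$ \emph{derives} the pair $(\tau,\rho)$ if $\tau$ is symmetric over $Q$ at $\kappa^Q$, $\rho$ is symmetric over $Q$ at $\lambda^Q$, and some real in $\rho$ enumerates $\tau$.
\end{dfn}

All embeddings between realized models below send $\kappa$ and $\lambda$ of the one model to $\kappa$ and $\lambda$ of the other.

Let $W(\rho)$ be the least level $L_\alpha(\rho)$ which contains $\rho$ as an element and satisfies $\ZF$. A realized model $Q$ satisfies that $V_\beta\models\ZFC$ for some $\beta>\lambda^Q$. So if $\rho=\R^*_g$ for a $Q$-generic $g\subset\Coll(\omega,<\lambda^Q)$, then $W(\rho)$ exists, belongs to $Q[g]$, and is correctly computed there. We cut $L(\rho)$ off in this way so that the resulting model depends on $\rho$ but not on the height of $Q$.

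Given a formula $\varphi$, let $\varphi^*(x,\vec\xi\,)$ be the following statement, which has $\kappa$ and $\lambda$ as further parameters:
\begin{center}
$\Coll(\omega,<\kappa)*\Coll(\omega,<\lambda)$ forces that $W(\dot\rho)\models\varphi(\dot\tau,x,\vec\xi\,)$.
\end{center}
Here $\dot\tau$ names the reals of the first extension and $\dot\rho$ names the symmetric reals of the second. The assertion $W\models\varphi(\dots,\vec\xi\,)$ is understood to include $\vec\xi\in W$.

\begin{lem}\label{truth}
Suppose that $Q$ derives $(\tau,\rho)$. Then for all $x\in\tau$ and all ordinals $\vec\xi$ of $Q$,
\[
W(\rho)\models\varphi(\tau,x,\vec\xi\,)\iff Q[x]\models\varphi^*(x,\vec\xi\,).
\]
\end{lem}
\begin{proof}
By Fact \ref{sym} and the inaccessibility of $\kappa^Q$ in $Q[x]$, there is a $Q[x]$-generic $g\subset\Coll(\omega,<\kappa^Q)$ such that $\tau=\R\cap Q[x][g]$. Pick $z\in\rho$ such that $Q[z]$ contains $x$, an enumeration of $\tau$, and an enumeration of $V_{\kappa^Q+1}^{Q[x]}$. The existence of $g$ is a $\Sigma^1_1$ statement about these enumerations, so we may take $g\in Q[z]$. By Fact \ref{sym} again, $\rho$ is the set of reals of a symmetric collapse of $Q[x][g]$ at $\lambda^Q$. The equivalence now follows from the homogeneity of the two collapses.
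\end{proof}

The next fact is all that we need about iteration trees.

\begin{fact}[Martin--Steel, Neeman]\label{step}
Let $k\colon\bar P\to P$ and $\pi\colon P\to V_\theta$ be elementary, where $\bar P$ and $P$ are countable and transitive. Let $\delta$ be Woodin in $\bar P$, let $\eta<\delta$, and let $x$ be a real. Then there are countable transitive $\bar Q,Q$ and elementary maps $\bar\imath\colon\bar P\to\bar Q$, $i\colon P\to Q$, $k'\colon\bar Q\to Q$ and $\pi'\colon Q\to V_\theta$ such that
\begin{enumerate}
\item $k'\circ\bar\imath=i\circ k$ and $\pi'\circ i=\pi$,
\item $\crit(\bar\imath)>\eta$ and $\crit(i)>k(\eta)$, and
\item $x\in\bar Q[h]$ for some $\bar Q$-generic $h\subset\Coll(\omega,\bar\imath(\delta))$.
\end{enumerate}
If $k$ is the identity, we may take $\bar Q=Q$, $\bar\imath=i$ and $k'=\mathrm{id}$.
\end{fact}

Indeed, Neeman's genericity iteration \cite{Ne10} is a tree of length $\omega$ on $\bar P$, with critical points above $\eta$, such that (3) holds along every cofinal wellfounded branch. Copy this tree to $P$ by $k$. By \cite{MS} (see also \cite{Ne10}) the copy has a cofinal $\pi$-realizable branch, and $k'$ is the copy map along it.

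\begin{lem}\label{res}
Let $Z\prec H_\chi$ be countable with $\kappa,\lambda,\theta\in Z$, and let $\rho=Z\cap\R$. Suppose that $P$ is realized by some $\pi\in Z$.
\begin{enumerate}
\item Let $\mu\in\{\kappa^P,\lambda^P\}$ and $\eta<\mu$. Then there is an elementary $i\colon P\to Q$ such that $Q$ is realized, $\crit(i)>\eta$, and $\rho$ is symmetric over $Q$ at $i(\mu)$.
\item Let $k\colon\bar P\to P$ be elementary, where $k\in Z$ and $\bar P$ is realized by $\pi\circ k$. Then there are realized models $\bar Q,Q$ and elementary maps $\bar\imath\colon\bar P\to\bar Q$, $i\colon P\to Q$ and $k'\colon\bar Q\to Q$ such that $k'\circ\bar\imath=i\circ k$, $\crit(\bar\imath)>\kappa^{\bar P}$, $\crit(i)>\kappa^P$, and $\rho$ is symmetric both over $\bar Q$ at $\lambda^{\bar Q}$ and over $Q$ at $\lambda^Q$.
\end{enumerate}
\end{lem}
\begin{proof}
Enumerate $\rho$ as $\langle x_n\mid n<\omega\rangle$.

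(1) We build models $P_n\in Z$ with realizations $\pi_n\in Z$, starting from $P_0=P$. Write $\mu_n$ for the image of $\mu$ in $P_n$. At step $n$ we choose $\eta_n<\delta_n<\mu_n$ with $\delta_n$ Woodin in $P_n$. We then apply Fact \ref{step} inside $Z$, with $k=\mathrm{id}$, to $\eta_n$, $\delta_n$ and $x_n$. This gives $i_n\colon P_n\to P_{n+1}$, $\pi_{n+1}$ and a generic $h_n\in Z$ with $x_n\in P_{n+1}[h_n]$. We choose the $\eta_n$ so that $\eta_0\geq\eta$ and $\eta_{n+1}>i_n(\delta_n)+\omega$. By bookkeeping we also arrange that, for each $m$, each ordinal below $\mu_m$ has its image in $P_n$ below $\eta_n$ for some $n\geq m$.

Let $Q$ be the direct limit. The maps $\pi_n$ induce an embedding of $Q$ into $V_\theta$, so $Q$ may be taken transitive and is realized. The map from $P_{n+1}$ to $Q$ has critical point above $\eta_{n+1}$. Hence $h_n$ is $Q$-generic, and
\[
x_n\in\R\cap Q[h_n]=\R\cap P_{n+1}[h_n]\subset\rho.
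\]
This gives (S1) and (S2). By the bookkeeping, every ordinal below $i(\mu)$ is below some $\eta_n$. It is then coded by a real of $P_{n+1}[h_n]$, which gives (S3).

(2) We run the construction of (1) at $\lambda$ on both sides, keeping elementary maps $k_n\colon\bar P_n\to P_n$ in $Z$. Before round $n$, the requirements of (1) give ordinals $\bar\eta<\lambda^{\bar P_n}$ and $\eta<\lambda^{P_n}$ which all later critical points on the respective sides must exceed. At the start these are $\kappa^{\bar P}$ and $\kappa^P$. Since $\lambda$ has cofinality $\omega$, $k_n$ maps $\lambda^{\bar P_n}$ cofinally into $\lambda^{P_n}$. So by increasing $\bar\eta$ we may assume that $k_n(\bar\eta)\geq\eta$.

Round $n$ has two steps. First apply Fact \ref{step} to $k_n$, $\bar\eta$ and $x_n$. This makes $x_n$ generic over the new model $\bar P_{n+1}$, and moves $P_n$ to some $P_n'$ with critical point above $\eta$. Then apply Fact \ref{step} to the identity map of $P_n'$, $\eta$ and $x_n$, obtaining $P_{n+1}$. Let $k_{n+1}$ be the composition $\bar P_{n+1}\to P_n'\to P_{n+1}$.

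All maps commute, so the $k_n$ induce an elementary $k'$ between the two direct limits, and both limits are realized. Symmetry is verified on each side exactly as in (1).
\end{proof}

\section{Proof of the main theorem}

Given a set of reals $\tau$ which is closed under joins, we write $\HOD_{\tau\cup\{\tau\}}$ for the class of sets which are hereditarily definable from ordinals, $\tau$, and elements of $\tau$. It is a transitive model of $\ZF$. We will use two standard facts about $\AD^+$, which can be found in \cite{La23}. It passes down to transitive models of $\ZF$ containing all the reals, and it holds as soon as it holds in $L(A,\R)$ for every $A\subset\R$.

Our first goal is determinacy in $\HOD^{W(\rho)}_{\tau\cup\{\tau\}}$. It comes from resurrecting one pair $(\tau,\rho)$ over two unrelated models.

\begin{lem}\label{agree}
Let $P_0$ and $P_1$ be realized. Suppose that for each $l<2$, the real $x$ lies in a generic extension of $P_l$ by a poset of rank below $\kappa^{P_l}$. Then for every formula $\varphi$,
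\[
P_0[x]\models\varphi^*(x)\iff P_1[x]\models\varphi^*(x).
\]
\end{lem}
\begin{proof}
Take a countable $Z_0\prec H_\chi$ containing $\kappa,\lambda,\theta,x$ and both realizations, and let $\tau=Z_0\cap\R$. By Lemma \ref{res}(1), embed each $P_l$ into a realized $Q_l$ over which $\tau$ is symmetric at $\kappa^{Q_l}$. We choose the critical point above the rank of the poset that adds $x$.

Next take a countable $Z_1\prec H_\chi$ containing $\kappa,\lambda,\theta,\tau$ and the realizations of $Q_0$ and $Q_1$, and let $\rho=Z_1\cap\R$. Embed each $Q_l$, with critical point above $\kappa^{Q_l}$, into a realized $R_l$ over which $\rho$ is symmetric at $\lambda^{R_l}$.

Both $R_0$ and $R_1$ derive $(\tau,\rho)$, and the embedding of $P_l$ into $R_l$ lifts to an embedding of $P_l[x]$ into $R_l[x]$. By Lemma \ref{truth}, each side of the desired equivalence is equivalent to $W(\rho)\models\varphi(\tau,x)$.
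\end{proof}

The next argument is the usual passage from generically correct hulls to trees (compare \cite[Lemma 4.1]{St09}).

\begin{cor}\label{trees}
For every formula $\varphi$ there are $<\kappa$-absolutely complementing trees $T,S\in V_\theta$ such that $p[T]=\{x\mid V_\theta[x]\models\varphi^*(x)\}$ in every extension of $V$ by a poset in $V_\kappa$.
\end{cor}
\begin{proof}
Let $T$ be the tree of attempts to build a real $x$, a countable model $P$, an elementary $\pi\colon P\to V_\theta$ with $\kappa$ and $\lambda$ in its range, and a $P$-generic $h$ for a poset of rank below $\kappa^P$, such that $x\in P[h]$ and $P[x]\models\varphi^*(x)$. Define $S$ in the same way with $P[x]\models\neg\varphi^*(x)$. By Lemma \ref{agree}, $p[T]\cap p[S]=\emptyset$. This remains true in all generic extensions by the absoluteness of wellfoundedness.

Now let $h$ be $V$-generic for a poset in $V_\kappa$ and let $x\in V[h]$. Once $V_\theta$ is collapsed, $P=V_\theta$ witnesses $x\in p[T]$ if $V_\theta[x]\models\varphi^*(x)$, and it witnesses $x\in p[S]$ otherwise. By absoluteness the same membership holds in $V[h]$. Finally, collapsing a Skolem hull of size $\kappa$ which contains $V_\kappa\cup\{T,S\}$ gives trees in $V_\theta$ with the same projections in all these extensions.
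\end{proof}

\begin{cor}\label{AD}
Suppose that $Q$ derives $(\tau,\rho)$, and let $N=\HOD^{W(\rho)}_{\tau\cup\{\tau\}}$. Then $\R^N=\tau$, $N\models\DC+\AD^+$, and $\Theta^N\leq((\kappa^Q)^+)^Q$.
\end{cor}
\begin{proof}
Let $W=W(\rho)$, and fix a $Q$-generic $g\subset\Coll(\omega,<\kappa^Q)$ with $\tau=\R\cap Q[g]$. A real which is ordinal definable in $W$ from $\tau$ and $y\in\tau$ belongs to $Q[y]$ by Lemma \ref{truth}. So $\R^N=\tau$. Similarly, every set of reals in $N$ belongs to $Q[g]$. Since $\tau$ has size $\kappa^Q$ in $Q[g]$, this gives the bound on $\Theta^N$.

Suppose that $\AD^+$ fails in $N$. Then it fails in $L(A,\R)^N$ for some set of reals $A\in N$. Fix $y\in\tau$ such that some such $A$ is ordinal definable in $W$ from $\tau$ and $y$, and take the least one in the canonical wellorder of these sets. This $A$ is definable in $W$ from $\tau$ and $y$ alone. So for some formula $\varphi$,
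\[
A=\{x\in\tau\mid W\models\varphi(\tau,x\oplus y)\}=\{x\in\tau\mid Q[x\oplus y]\models\varphi^*(x\oplus y)\}.
\]
By elementarity, Corollary \ref{trees} holds in $Q$. Hence $A\in\Hom^*_g$. Now $L(A,\R)^N$ is a transitive model of $\ZF$ which is contained in the derived model $L(\tau,\Hom^*_g)^{Q[g]}$ and has the same reals. By Theorem \ref{dmt} it satisfies $\AD^+$, a contradiction.

Lastly, $\AD^+$ includes $\DC_\R$, and in $N$ every nonempty set is a surjective image of $\gamma\times\R$ for some ordinal $\gamma$. So $N\models\DC$.
\end{proof}

We also need Vop\v{e}nka's theorem relative to a set of reals. A similar poset is used in \cite{IT} to increase $\Theta$.

\begin{lem}[$\ZF$]\label{vop}
Let $\sigma$ be a nonempty set of reals closed under joins and let $t$ be a real. Then $\HOD_{\sigma\cup\{\sigma,t\}}$ is a set generic extension of $\HOD_{\sigma\cup\{\sigma\}}$.
\end{lem}
\begin{proof}
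Let $M$ be the smaller model and $N$ the larger one. Call a set \emph{$\sigma$-definable} if it is ordinal definable from $\sigma$ and an element of $\sigma$. For some ordinal $\gamma$ there is a $\sigma$-definable map $e$ from $\gamma\times\sigma$ onto the collection of $\sigma$-definable sets of reals. Let $\mathbb{P}=\{p\mid e(p)\neq\emptyset\}$, with $p\leq q$ if and only if $e(p)\subset e(q)$. Then $\mathbb{P}\in M$, and $G=\{p\mid t\in e(p)\}$ is a filter which belongs to $N$.

If $D\in M$ is dense, then $\bigcup_{p\in D}e(p)$ is $\sigma$-definable. Its complement is therefore $\sigma$-definable too, and is empty by density. So $G$ meets $D$. Thus $G$ is $M$-generic, and $M[G]\subset N$.

Conversely, fix $\beta>0$. There are an ordinal $\gamma'$ and a $\sigma$-definable family $\langle F_u\mid u\in\R\rangle$ of functions on $\gamma'\times\sigma$ such that $F_t$ is onto $N\cap V_\beta$. Let $E=\{(a,b)\mid F_t(a)\in F_t(b)\}$. Then
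\[
(a,b)\in E\iff\exists p\in G\ \forall u\in e(p)\ \big(F_u(a)\in F_u(b)\big).
\]
The relation on $(p,a,b)$ which appears on the right belongs to $M$, so $E\in M[G]$. Since $N\cap V_\beta$ is transitive, $F_t$ is the Mostowski collapse of $E$. Hence $N\cap V_\beta\in M[G]$.
\end{proof}

It remains to choose the two sets of reals. We want $\sigma$ to be small enough to be symmetric below $\kappa$, and yet to generate all of $\tau$ with the help of one real.

\begin{lem}\label{perfect}
There are realized models $\bar P,P$, an elementary $k\colon\bar P\to P$ which commutes with the realizations, sets of reals $\sigma\subset\tau$, and $t\in\tau$ such that, letting $\bar\kappa=\kappa^{\bar P}$,
\begin{enumerate}
\item $V_{\bar\kappa}^{\bar P}=V_{\bar\kappa}^P$, $k$ is the identity on this set, and $\bar P\in V^P_{\kappa^P}$,
\item $\sigma$ is symmetric over $\bar P$ at $\bar\kappa$, and $\tau$ is symmetric over $P$ at $\kappa^P$,
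\item $\tau$ is the set of reals which are recursive in $t\oplus y$ for some $y\in\sigma$, and
\item $\sigma$ is definable from $t$ and $\tau$ in every transitive model of $\ZF$ containing them.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\kappa$ is inaccessible, there is $Y\prec V_\theta$ of size less than $\kappa$ such that $\kappa,\lambda\in Y$ and $Y\cap V_\kappa=V_\nu$ for some $\nu<\kappa$. Take a countable $X\prec H_\chi$ with $\kappa,\lambda,\theta,Y\in X$. Let $P$ and $\bar P$ be the transitive collapses of $X\cap V_\theta$ and $X\cap Y$, and let $k$ be induced by the inclusion. Then $\bar\kappa$ is the image of $\nu$ in $P$, and $\bar P$ is the image in $P$ of the transitive collapse of $Y$. This gives (1).

Let $g\subset\Coll(\omega,<\kappa^P)$ be $P$-generic and let $\tau=\R\cap P[g]$. The reals of $P[g\rest\bar\kappa]$ are countable in $P[g]$. So $P[g]$ contains a perfect tree $U\subset 2^{<\omega}$ such that every finite sequence of distinct branches of $U$ is generic over $P[g\rest\bar\kappa]$ for the corresponding product of Cohen forcings. Put
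\[
\sigma=\bigcup\big\{\R\cap P[g\rest\beta][F]\ \big|\ \beta<\bar\kappa\text{ and }F\subset[U]\cap\tau\text{ is finite}\big\}.
\]
This union is directed. Each $P[g\rest\beta][F]$ is an extension by a poset in $V_{\bar\kappa}^P$, and its reals have names in $V_{\bar\kappa}^P=V_{\bar\kappa}^{\bar P}$. So it has the same reals as $\bar P[g\rest\beta][F]$, and (2) follows.

Let $t\in\tau$ compute $U$ and code $V_{\bar\kappa}^P$ and $g\rest\bar\kappa$. Evaluating the names in $V_{\bar\kappa}^P$ defines $\sigma$ from $t$ and $\tau$, so (4) holds.

For (3), let $z\in\tau$. Let $y$ be the branch of $U$ which turns according to $z(n)$ at its $n$th splitting node. Then $y\in[U]\cap\tau\subset\sigma$, and $z$ is recursive in $U\oplus y$. The other inclusion holds because $t\in\tau$ and $\sigma\subset\tau$.
\end{proof}

We now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
Take $k\colon\bar P\to P$, $\sigma$, $\tau$, $t$ and $\bar\kappa$ from Lemma \ref{perfect}. Let $Z\prec H_\chi$ be countable and contain these objects, the realization of $P$, and $\kappa,\lambda,\theta$. Let $\rho=Z\cap\R$. Apply Lemma \ref{res}(2) to get $k'\colon\bar Q\to Q$.

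The maps $\bar\imath$ and $i$ have critical points above $\bar\kappa$ and $\kappa^P$ respectively. Therefore $\bar Q$ derives $(\sigma,\rho)$ and $Q$ derives $(\tau,\rho)$. Moreover, $k'$ is the identity on $V_{\bar\kappa}^{\bar Q}=V_{\bar\kappa}^Q$, and $k'(\bar\kappa)=\kappa^Q=\kappa^P>\bar\kappa$. Thus the same model $W=W(\rho)$ has been resurrected on both sides of $k'$. Set
\[
M=\HOD^W_{\sigma\cup\{\sigma\}}\quad\text{and}\quad N=\HOD^W_{\tau\cup\{\tau\}}.
\]
By Corollary \ref{AD}, both models satisfy $\ZF+\DC+\AD^+$, and their reals are $\sigma$ and $\tau$ respectively. By (S1) and (S3), it follows that $\omega_1^M=\bar\kappa$ and $\omega_1^N=\kappa^P$.

By clauses (3) and (4) of Lemma \ref{perfect}, the parameters in $\tau\cup\{\tau\}$ and those in $\sigma\cup\{\sigma,t\}$ define the same sets in $W$. So $N=\HOD^W_{\sigma\cup\{\sigma,t\}}$, and Lemma \ref{vop}, applied in $W$, shows that $N$ is a set generic extension of $M$. Also,
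\[
\Theta^M\leq(\bar\kappa^+)^{\bar Q}=(\bar\kappa^+)^{\bar P}<\kappa^P=\omega_1^N,
\]
since $\bar P\in V^P_{\kappa^P}$. This proves (1) and (3).

For (2), let $y\in\sigma$. Then $y$ is generic over $\bar Q$ for a poset in $V_{\bar\kappa}^{\bar Q}$, so $k'$ lifts to an elementary embedding of $\bar Q[y]$ into $Q[y]$. Using Lemma \ref{truth} on both sides, we get that for every formula $\varphi$ and all ordinals $\vec\xi\in W$,
\begin{align*}
W\models\varphi(\sigma,y,\vec\xi\,)&\iff\bar Q[y]\models\varphi^*(y,\vec\xi\,)\\
&\iff Q[y]\models\varphi^*(y,k'(\vec\xi\,))\\
&\iff W\models\varphi(\tau,y,k'(\vec\xi\,)).\tag{$*$}
\end{align*}
Taking $\varphi$ to be a tautology shows that $k'$ maps the ordinals of $W$ into $W$.

Let $a\in M$. Choose $\psi$, $y\in\sigma$ and $\vec\xi$ such that $a$ is the unique set with $W\models\psi(a,\sigma,y,\vec\xi\,)$. The statement that $\psi$ defines a unique set and that this set lies in $\HOD_{\sigma\cup\{\sigma\}}$ is a statement about $\sigma$, $y$ and $\vec\xi$. So by $(*)$ there is a unique $a'$ with $W\models\psi(a',\tau,y,k'(\vec\xi\,))$, and $a'\in N$. Set $j(a)=a'$.

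Finitely many elements of $M$ can be defined from a single $y\in\sigma$, because $\sigma$ is closed under joins. Any assertion that these elements satisfy a given formula in $M$ is then a statement in $W$ about $\sigma$, $y$ and ordinals. The same statement about $\tau$, $y$ and the $k'$-images of the ordinals asserts that the corresponding sets satisfy the formula in $N$. Applied to equality, this shows that $j$ is well defined. Applied to arbitrary formulas, it shows that $j\colon M\to N$ is elementary. Finally, $j$ agrees with $k'$ on the ordinals, so $\crit(j)=\bar\kappa=\omega_1^M$.
\end{proof}

\section{Posets on a singular $\Theta$}

\begin{proof}[Proof of Theorem \ref{singular}]
Suppose not. Restricting to a condition, we may assume that $\mathbb{P}\subset\Theta$ is a poset which forces $\AD$ and $\dot G\notin V$. By Theorem \ref{destroy}(1), $\mathbb{P}$ adds no reals. As observed in \cite{IT}, the Moschovakis Coding Lemma, applied in the extension to the prewellorderings of $V$, then shows that $\mathbb{P}$ adds no bounded subsets of $\Theta$.

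Fix $\zeta<\Theta$ and an increasing sequence $\vec\gamma=\langle\gamma_i\mid i<\zeta\rangle$ of infinite ordinals which is cofinal in $\Theta$. Let $H=L[\mathbb{P},\vec\gamma\,]$, a model of $\ZFC$. For $q\in\mathbb{P}$ and $i<\zeta$, let
\[
X_i(q)=\{a\subset\gamma_i\mid\exists r\leq q\ (r\Vdash\dot G\cap\gamma_i=\check a)\}.
\]
The relations $r\Vdash\check\xi\in\dot G$ and $r\Vdash\check\xi\notin\dot G$ are absolute, so the map $(i,q)\mapsto X_i(q)$ belongs to $H$. Since no bounded subsets of $\Theta$ are added, $q$ forces that $\dot G\cap\gamma_i\in X_i(q)$.

We claim that for all $q\in\mathbb{P}$ and $\nu<\Theta$, there is $i<\zeta$ such that $|X_i(q)|>|\nu|$ in $H$. Otherwise $H$ contains a sequence of injections $e_i\colon X_i(q)\to\nu$. If $G$ is generic and $q\in G$, then the function $i\mapsto e_i(G\cap\gamma_i)$ is coded by a bounded subset of $\Theta$, so it belongs to $V$. This function determines $G$, and so $G\in V$, a contradiction.

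Work in $H$ and fix $i,l<\zeta$. Consider the sets $X_i(q)$ with $q\in\mathbb{P}\cap\gamma_l$ and $|X_i(q)|>|\gamma_l|$. There are at most $|\gamma_l|$ of them. By recursively choosing two new points from each, we obtain a set $B_{i,l}$ such that each of them meets both $B_{i,l}$ and its complement. Let $\dot A$ be a name for
\[
\{(i,l)\in\zeta\times\zeta\mid\dot G\cap\gamma_i\in B_{i,l}\}.
\]
Given $q\in\mathbb{P}$, choose $l$ with $q\in\gamma_l$, and use the claim to choose $i$ with $|X_i(q)|>|\gamma_l|$. Then $q$ does not decide whether $(i,l)\in\dot A$. Hence $\mathbb{P}$ adds a new subset of $\zeta\times\zeta$, and therefore a new bounded subset of $\Theta$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CJ} W.~Chan and S.~Jackson, \emph{The destruction of the axiom of determinacy by forcings on $\R$ when $\Theta$ is regular}, Israel J. Math. 241 (2021). arXiv:1903.07005.

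\bibitem{GS} T.~Gappo and G.~Sargsyan, \emph{On the derived models of self-iterable universes}, Proc. Amer. Math. Soc. 150 (2022).

\bibitem{HKP} J.~D.~Hamkins, G.~Kirmayer and N.~L.~Perlmutter, \emph{Generalizations of the Kunen inconsistency}, Ann. Pure Appl. Logic 163 (2012).

\bibitem{IT} D.~Ikegami and N.~Trang, \emph{Preservation of AD via forcings}, arXiv:2304.00449.

\bibitem{La04} P.~B.~Larson, \emph{The stationary tower}, University Lecture Series 32, Amer. Math. Soc., 2004.

\bibitem{La23} P.~B.~Larson, \emph{Extensions of the axiom of determinacy}, University Lecture Series 78, Amer. Math. Soc., 2023.

\bibitem{LSW} P.~B.~Larson, G.~Sargsyan and T.~Wilson, \emph{A model of the Axiom of Determinacy in which every set of reals is universally Baire}, Forum Math. Sigma 13 (2025), e94.

\bibitem{MS} D.~A.~Martin and J.~R.~Steel, \emph{Iteration trees}, J. Amer. Math. Soc. 7 (1994).

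\bibitem{Ne10} I.~Neeman, \emph{Determinacy in $L(\R)$}, in: Handbook of Set Theory, Springer, 2010.

\bibitem{St07} J.~R.~Steel, \emph{A stationary-tower-free proof of the derived model theorem}, in: Advances in Logic, Contemp. Math. 425, Amer. Math. Soc., 2007.

\bibitem{St09} J.~R.~Steel, \emph{The derived model theorem}, in: Logic Colloquium 2006, Cambridge Univ. Press, 2009.

\bibitem{VW} B.~Veli\v{c}kovi\'c and W.~H.~Woodin, \emph{Complexity of reals in inner models of set theory}, Ann. Pure Appl. Logic 92 (1998). arXiv:math/9501203.

\end{thebibliography}

\end{document}
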